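\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cl}{cl}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{On a stable form of the Beckmann--Black problem}
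\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a field and $G$ a finite group. Legrand solved the Beckmann--Black problem once the extension of $k(T)$ is allowed to be non-normal. We determine, up to split factors, all families of fibres that an extension of $k(T)$ with automorphism group $G$ can have at finitely many rational points. The only obstruction lies in a group which, in characteristic zero, is the Chow group of zero-cycles of a smooth compactification of $V/G$, where $V$ is a faithful representation. Our extensions have a regular Galois closure with group $G\wr S_d$. In particular, every Galois extension of $k$ with group $G$ is a specialization of a regular Galois extension of $k(T)$ with group $G\wr S_d$, for all $d$ beyond a bound depending only on $|G|$. We also remove the hypotheses of Legrand's theorem and extend it to arbitrary completions at finitely many places.
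\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field and $G$ a finite group. A finite separable extension $E/k(T)$ is \emph{$k$-regular} if $E\cap\overline{k}=k$. The regular inverse Galois problem asks for a $k$-regular Galois extension of $k(T)$ with group $G$. The Beckmann--Black problem \cite{Bec94,Bla99} asks in addition that it specialize, at a point of $k$, to a Galois extension $F/k$ with group $G$ given in advance. Colliot-Th\'el\`ene \cite{CT00} and Moret-Bailly \cite{MB01a} solved it for all $G$ over ample fields. A solution over all fields would settle the regular inverse Galois problem \cite{Deb99}, which is open; see \cite{Deb26} for a recent survey.

Much more is known about automorphism groups of extensions that need not be normal. Every finite group occurs in this way over $\mathbb{Q}$ \cite{FK78,Fri80}, over every Hilbertian field \cite{LP18}, and regularly over $k(T)$ for every $k$ \cite{DL21}. Bragg \cite{Bra23} showed that $G$ can even be made the automorphism group of the whole function field over $k$. These results do not prescribe specializations.

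The closest earlier result is Legrand's theorem \cite[Theorem 1.1]{Leg21}, which does. It starts from a finite separable extension $F/k$ whose automorphism group $H$ is a subgroup of $G$, and produces a $k$-regular extension $E/k(T)$ with automorphism group $G$ in two cases. If $F/k$ is Galois, all specializations of $E$ at $0$ equal $F$. If $H=G$, at least one of them does.

\subsection{Extensions with specified completions}\label{ssec:intro1}

Say that a separable field extension $E/k(T)$ is \emph{of type $(G,d)$} if it has degree $d|G|$, its automorphism group is $G$, and its Galois closure is $k$-regular with group $G\wr S_d=G^d\rtimes S_d$. This is the largest Galois group compatible with the first two conditions. The extensions of type $(G,1)$ are the $k$-regular Galois extensions with group $G$. We write $k(T)_v$ for the completion at a place $v$ of $k(T)/k$.

\begin{theorem}\label{thm:completions}
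Let $k$ be a field, $G$ a finite group, and $\Sigma$ a non-empty finite set of places of $k(T)/k$. For $v\in\Sigma$, let $F_v/k(T)_v$ be a finite separable field extension, and let $H_v$ be a subgroup of $G$ acting faithfully on $F_v$ by $k(T)_v$-automorphisms. Then there is an extension $E/k(T)$ of type $(G,d)$ such that, for every $v\in\Sigma$:
\begin{enumerate}
\item the completion of $E$ at every place above $v$ is isomorphic to $F_v$;
\item one of these places has stabilizer $H_v$ in $G$, and $H_v$ acts on the completion there in the given way.
\end{enumerate}
Moreover, $d$ can be bounded in terms of $|G|$ and $\max_v[F_v:k(T)_v]$ alone.
\end{theorem}

Taking $\Sigma=\{\langle T\rangle\}$ and $F_v=F((T))$ gives the stronger of Legrand's two conclusions for every finite separable extension $F/k$, with no condition on $\Aut(F/k)$.

\subsection{Extensions with specified fibres}\label{ssec:intro2}

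We next ask which fibres can occur when the action of $G$ on the whole fibre is prescribed.

A \emph{$G$-algebra of rank $e\geq 0$} over a field $K$ is an \'etale $K$-algebra of dimension $e|G|$, with an action of $G$ that is free on its geometric points. The split $G$-algebra of rank one is denoted by $\one$. A $G$-algebra $E$ over $k(T)$ is \emph{unramified} at $t\in\PP^1(k)$, with \emph{fibre} $E_t$, if $E\otimes k(T)_t\cong E_t\otimes_k k(T)_t$ for a $G$-algebra $E_t$ over $k$. The factors of $E_t$ are then the specializations of $E$ at $t$.

Let $C_k(G)$ be the abelian group generated by the isomorphism classes $[A]$ of $G$-algebras over $k$, subject to the relations
\[
[A\times A']=[A]+[A'],\qquad [E_0]=[E_1],
\]
where $E$ runs over the $G$-algebras over $k(T)$ unramified at $0$ and $1$. Equality in $C_k(G)$ allows chains of deformations through algebras that are not fields, as well as cancellation. Our main result replaces all of this by a single field extension.

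\begin{theorem}\label{thm:fibres}
Let $k$ be a field, $G$ a finite group, $t_1,\dots,t_r\in\PP^1(k)$ distinct points, and $A_1,\dots,A_r$ $G$-algebras of rank $e$ over $k$. The following conditions are equivalent:
\begin{enumerate}
\item $[A_1]=\dots=[A_r]$ in $C_k(G)$;
\item there are a $G$-algebra $B$ over $k$ and a $G$-algebra over $k(T)$ which, for every $i$, is unramified at $t_i$ with fibre $A_i\times B$;
\item for every sufficiently large $d$, there is an extension $E/k(T)$ of type $(G,d)$ which, for every $i$, is unramified at $t_i$ with fibre $A_i\times\one^{d-e}$.
\end{enumerate}
\end{theorem}

The next result makes condition (1) concrete. Let $C_k^0(G)$ be the kernel of the rank map $C_k(G)\to\mathbb{Z}$.

\begin{theorem}\label{thm:group}
Let $k$ be a field and $G$ a finite group.
\begin{enumerate}
\item The group $C^0_k(G)$ is killed by $|G|$.
\item It vanishes if $k$ is finite, or if every Sylow subgroup of $G$ has a generic Galois extension over $k$.
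\item It does not vanish for $k=\mathbb{Q}_2$ and $G=\mathbb{Z}/8\mathbb{Z}$.
\item Assume that $k$ has characteristic zero. Let $V$ be a faithful representation of $G$ over $k$, let $V^\circ$ be the open subset on which $G$ acts freely, and let $X$ be a smooth projective compactification of $V^\circ/G$. Sending a closed point of $V^\circ/G$ to the class of its fibre induces an isomorphism $\CH_0(X)\to C_k(G)$.
\end{enumerate}
\end{theorem}

For $r=1$ there is no obstruction, and we have a uniform bound on $d$. Passing to the Galois closure gives a statement about normal extensions.

\begin{corollary}\label{cor:BB}
For every finite group $G$, there is a constant $c$, depending only on $|G|$, with the following property. Let $k$ be a field, $e\geq1$, and $F/k$ a Galois extension with group $H\leq G\wr S_e$. Then, for every $d\geq ce$, there is a $k$-regular Galois extension of $k(T)$ with group $G\wr S_d$ which is unramified at $0$, with specialization $F/k$ and decomposition group $H\leq G\wr S_e\leq G\wr S_d$.
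\end{corollary}

In particular, for every finite group $G$ and every $d\geq c$, the group $G\wr S_d$ is a regular Galois group over every field.

The statement one would most like is Theorem \ref{thm:fibres}(3) for $r=1$ and $d=e$. For $e=1$, it contains the Beckmann--Black problem itself. We neither prove nor disprove it: our extensions have $d\geq3$, and we do not know whether the split factor can be dropped. For two points, Theorem \ref{thm:group}(3) shows that $d=1$ cannot be reached in Theorem \ref{thm:completions}.

Several ingredients come from earlier work. The embedding of $G$ in a symmetric group and the use of points over Laurent series fields follow \cite{Leg21}. The monodromy computation adapts the method of Ballico and Hefez for hyperplane sections \cite{BH86}; see also \cite{Ent18}. Rational equivalence is related to $R$-equivalence on symmetric powers in \cite{Kra10}, and our cancellation argument is in the spirit of the use of Picard groups of relative curves in \cite{SV96}. For $R$-equivalence of Galois extensions, see \cite{MB01b,KN25}. The example in Theorem \ref{thm:group}(3) is Wang's counterexample to Grunwald's theorem, as used in \cite{Sal82,CT00}.

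\section{Preliminaries on $G$-algebras}\label{sec:prelim}

\subsection{Monodromy}

The automorphism group of a free $G$-set with $d$ orbits is $\Gamma_d=G\wr S_d$. Hence $G$-algebras of rank $d$ over $K$ correspond to $\Gamma_d$-torsors over $K$, that is, to conjugacy classes of continuous homomorphisms from the absolute Galois group of $K$ to $\Gamma_d$. The image is the \emph{monodromy group}. By a $G$-algebra $\cA$ over a scheme $W$, we mean a finite \'etale $W$-scheme with an action of $G$ that is free on geometric fibres. Its fibre at a point $w$ is denoted by $\cA_w$.

If $H\leq G$ and $F$ is an $H$-algebra, $\Ind_H^GF$ is the $G$-algebra with spectrum $G\times_H\Spec F$. As an algebra, it is $F^{[G:H]}$. Every $G$-algebra over a field is a product of indecomposable ones, which are unique up to order and isomorphism. They are the algebras $\Ind_H^GF$, with $F$ a field on which $H$ acts faithfully.

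A $G$-algebra of rank $d$ over a smooth geometrically connected variety is \emph{full} if its $\Gamma_d$-torsor is geometrically connected. A $G$-algebra of rank $d$ over $k(T)$ is \emph{full} if its monodromy group over $\overline{k}(T)$ is $\Gamma_d$.

\begin{lemma}\label{lem:type}
A full $G$-algebra $E$ of rank $d\geq3$ over $k(T)$ is a field extension of type $(G,d)$.
\end{lemma}

\begin{proof}
The group $\Gamma_d$ acts faithfully and transitively on the geometric points of $E$. So $E$ is a field, and its Galois closure is $k$-regular with group $\Gamma_d$. The order of $\Aut(E/k(T))$ is the number of points fixed by the stabilizer of one point. As $d\geq3$, these fixed points form a single $G$-orbit. Hence $\Aut(E/k(T))=G$.
\end{proof}

\subsection{Fibres over complete fields}

\begin{lemma}\label{lem:local}
Let $K$ be complete for a discrete valuation, $\cA$ a $G$-algebra over a $K$-variety $W$, and $A$ a $G$-algebra over $K$. The set of $w\in W(K)$ with $\cA_w\cong A$ is open in $W(K)$. It is non-empty if $\cA_w\cong A\otimes\Omega$ for some $w\in W(\Omega)$, where $\Omega$ is an iterated Laurent series field over $K$.
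\end{lemma}

\begin{proof}
The set is the image of the $K$-points of the finite \'etale $W$-scheme of isomorphisms between $A$ and $\cA$. It is open by the implicit function theorem. A complete discretely valued field $K'$ is ample, so a $K'$-variety with a $K'((z))$-point has a $K'$-point \cite[\S1]{Pop96}. Applying this repeatedly to the same scheme gives the second assertion.
\end{proof}

\section{Proofs of Theorems \ref{thm:completions} and \ref{thm:fibres}}\label{sec:proof}

In this section, $K=k(T)$ and $n=|G|$. Let $S$ be the group of permutations of the set $G$, which contains $G$ through left translations. An $S$-algebra of rank $b$ is thus a $G$-algebra of rank $b(n-1)!$. Both theorems will follow from the next one.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a non-empty finite set of places of $K/k$. For $v\in\Sigma$, let $A_v$ be a $G$-algebra of rank $e\geq0$ and $B_v$ an $S$-algebra of rank $b\geq1$, both over $K_v$. Assume that there are $G$-algebras $Z^+$ and $Z^-$ over $K$ with
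\[
Z^+\otimes K_v\cong A_v\times(Z^-\otimes K_v)\qquad(v\in\Sigma).
\]
Then there is $m_0$ such that, for every $m\geq m_0$, some extension $E/K$ of type $(G,e+mb(n-1)!)$ satisfies
\[
E\otimes K_v\cong A_v\times B_v^m\qquad(v\in\Sigma)
\]
as $G$-algebras. If $Z^-=0$, one may take $m_0=c(n)(e+b)$, where $c(n)$ depends only on $n$.
\end{theorem}

\subsection{Preliminary lemmas}

Let $\cK$ be a field and $f\in\cK[x][Y]$ a monic polynomial of degree $n$ in $Y$ with non-zero discriminant. Let $\cU\subseteq\Aff^1_\cK$ be the open set where the discriminant does not vanish. The numberings $(Y_g)_{g\in G}$ of the roots of $f$ form an $S$-torsor $\widetilde{C}^\circ\to\cU$. Set $C^\circ=\widetilde{C}^\circ/G$, and let $\pi:C\to\PP^1_\cK$ be the normalization of $\PP^1_\cK$ in $C^\circ$. It has degree $(n-1)!$.

We call $f$ \emph{good} if $\widetilde{C}^\circ$ is geometrically connected and if, over $\overline{\cK}$, the group $G$ is generated by the inertia groups of $\widetilde{C}^\circ\to C^\circ$ at smooth points of $C$. The curve $C$ is then geometrically integral. It need not be smooth if $\cK$ is imperfect, and we write $p_a(C)$ for its arithmetic genus.

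\begin{lemma}\label{lem:good}
There are a monic $p^*\in K[x]$, of degree bounded in terms of $n$ only, and a monic $f^*\in K[x][Y]$ of degree $n$ with the following property. For every field $\cK\supseteq K$, every monic $f\in\cK[x][Y]$ of degree $n$ with $f\equiv f^*\pmod{p^*}$ is good.
\end{lemma}

\begin{proof}
We may assume $n\geq2$. Let $k_0$ be the prime field. For $1\leq\nu\leq n$, choose a totally ramified separable extension $M_\nu/k_0((z))$ of degree $\nu$. If $\nu$ is prime to the characteristic, take $M_\nu=k_0((z^{1/\nu}))$. If $\nu$ is a power of the characteristic, take $M_\nu$ cyclic, as Artin--Schreier--Witt theory allows. Each $M_\nu$ is given by an Eisenstein polynomial, so it remains a field over $\overline{\cK}((z))$. If $\nu$ is a prime power, that field is a cyclic extension.

Consider the following \'etale algebras of degree $n$:
\[
M_n,\qquad M_{n-1}\times M_1,\qquad M_2\times M_1^{n-2},\qquad M_\nu^{n/\nu}\quad(\nu\text{ a prime power dividing }n).
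\]
Let $\phi_j\in k_0[[z]][Y]$ be monic polynomials defining them, and let $N$ exceed twice the valuation of each of their discriminants. By Hensel's lemma, a monic polynomial of degree $n$ over $\cK[[z]]$ that is congruent to $\phi_j$ modulo $z^N$ defines the same algebra as $\phi_j$ over $\cK((z))$. We can bound $N$ in terms of $n$. Indeed, only finitely many positive characteristics are at most $n$, and in all other characteristics we may use products $\prod_l((Y-l)^{\nu_l}-z)$ with $l=1,2,\dots$

Choose distinct $a_j\in K$, set $p^*=\prod_j(x-a_j)^N$, and choose $f^*$ congruent to $\phi_j(x-a_j,Y)$ modulo $(x-a_j)^N$ for every $j$. Let $f\equiv f^*\pmod{p^*}$. The first three algebras show that the Galois group of $f$ over $\overline{\cK}(x)$ is doubly transitive and contains a transposition. So it is $S$.

Above $x=a_j$, the completion of $C$ is the normalization of $\cK[[z]]$ in an \'etale algebra that comes from $k_0((z))$. As $k_0$ is perfect, it is a product of power series rings over finite separable extensions of $\cK$. Hence $C$ is smooth above $a_j$.

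Finally, let $g\in G$ have prime power order $\nu$. In $S$, it is a product of $n/\nu$ disjoint $\nu$-cycles. At the point $a_j$ attached to $M_\nu^{n/\nu}$, the inertia groups in $S$ are generated by elements of this cycle type, and they form a conjugacy class. So one of them is $\langle g\rangle$, which is therefore an inertia group of $\widetilde{C}^\circ\to C^\circ$. Such elements $g$ generate $G$.
\end{proof}

Let $f$ be good and let $\cL$ be a line bundle of degree $d$ on $C$. View $P=H^0(C,\cL)$ as an affine space. Let $P^\circ$ be the open set of sections whose zero scheme is finite, \'etale and contained in $C^\circ$. The preimages of these zero schemes in $\widetilde{C}^\circ$ form a $G$-algebra $\cA$ of rank $d$ over $P^\circ$.

\begin{lemma}\label{lem:monodromy}
If $d\geq2p_a(C)+3$, then $P^\circ$ is non-empty and $\cA$ is full.
\end{lemma}

\begin{proof}
We extend scalars to $\overline{\cK}$. On an integral projective curve, every line bundle of degree at least $2p_a+1$ is very ample \cite[Theorem 1.1]{CFHR99}. So let $\Delta$ be an effective divisor of degree at most $2$ supported at smooth points. By Bertini's theorem, $\cL$ has a section with divisor $\Delta+\Delta'$, where $\Delta'$ is reduced, contained in $C^\circ$, and disjoint from $\Delta$. In particular, $P^\circ\neq\emptyset$. Let $\Pi\leq\Gamma_d$ be the monodromy group of $\cA$.

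Consider the triples $(\widetilde\xi_1,\widetilde\xi_2,\sigma)$, where $\widetilde\xi_1,\widetilde\xi_2\in\widetilde{C}^\circ$ have distinct images in $C^\circ$ and $\sigma\in P$ vanishes at both images. As $\cL$ separates points, they form a vector bundle over an open subset of $\widetilde{C}^\circ\times\widetilde{C}^\circ$, which is irreducible. Hence $\Pi$ is transitive on the ordered pairs of points lying in different $G$-orbits.

Next, the universal zero scheme $I\subseteq C\times P$ is a vector bundle over $C$, and it is finite and flat over $P\setminus\{0\}$. Let $\cO$ be the completed local ring of $P$ at a section $\sigma$ with divisor $\Delta+\Delta'$ as above, and let $\Phi$ be its fraction field. The pullback of $I$ to $\cO$ has one component for each zero $\xi$ of $\sigma$. The ring of this component is a power series ring over $\widehat{\cO}_{C,\xi}$, and its rank over $\cO$ is the multiplicity of $\xi$. If $\xi\in C^\circ$, the torsor $\widetilde{C}^\circ$ is trivial over this component. We apply this twice.

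First take $\Delta=2\xi$ with $\xi\in C^\circ$. The component at $\xi$ is integral, so it gives a quadratic field extension of $\Phi$. This extension is separable, since $\Spec\Phi$ maps to $P^\circ$. Thus $\Pi$ contains a \emph{swap}, that is, an involution which exchanges two $G$-orbits and fixes all other points. A swap is determined by any pair of points that it exchanges. By the transitivity above, $\Pi$ contains all swaps. So it contains $S_d$ and all elements $(g,g^{-1},1,\dots,1)$.

Now take $\Delta=\xi$, where $\xi$ is a smooth point of $C$ outside $C^\circ$. Then $\cO$ is a power series ring over $\widehat{\cO}_{C,\xi}$, and the fraction field of the latter is algebraically closed in $\Phi$. So the absolute Galois group of $\Phi$ acts on one $G$-orbit through an inertia group at $\xi$, and trivially on the others.

Therefore $\Pi\cap(G\times1\times\dots\times1)$ contains a conjugate of each such inertia group. It is normal in $G$, as one sees by conjugating by $(g,g^{-1},1,\dots,1)$. Since $f$ is good, it equals $G$. Hence $\Pi=\Gamma_d$.
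\end{proof}

The last lemma is a form of Hilbert's irreducibility theorem that preserves regularity.

\begin{lemma}\label{lem:hilbert}
Let $\cA$ be a full $G$-algebra over a dense open subset $W$ of $\Aff^M_K$. For $v$ in a finite set $\Sigma$ of places, let $W_v$ be a non-empty open subset of $W(K_v)$. Then there is $w\in W(K)$, lying in every $W_v$, such that $\cA_w$ is full.
\end{lemma}

\begin{proof}
Let $d$ be the rank of $\cA$. Spread out its torsor to a $\Gamma_d$-torsor $\cY\to\cW$, where $\cW$ is open in $\Aff^1_k\times\Aff^M_k$. The $k$-variety $\cY$ is geometrically irreducible.

Assume first that $k$ is infinite. After a change of variable, $\infty\notin\Sigma$. By weak approximation, there are $w_0\in K^M$ and a non-zero $h\in k[T]$ such that
\[
w_{a,a'}=w_0+h\cdot(a+a'T)
\]
lies in every $W_v$ for all $a,a'\in k^M$. Let $\cZ$ be the variety of tuples $(a,a',t,y)$, where $t$ is neither a pole of $w_0$ nor a zero of $h$, and $y\in\cY$ lies above $(t,w_{a,a'}(t))$. It is \'etale over $\Aff^{2M}\times\Aff^1$.

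In $\cZ\times_{\Aff^{2M}}\cZ$, the locus $t_1\neq t_2$ is thus dense. On this locus, $(y_1,y_2)$ determines $(a,a')$, so the locus is isomorphic to an open subset of $\cY\times\cY$. Hence the fibre product is geometrically irreducible, and so is the generic fibre of $\cZ\to\Aff^{2M}$. The same then holds for the fibre above some $(a,a')\in k^{2M}$. Take $w=w_{a,a'}$.

Assume now that $k=\mathbb{F}_q$, and let $\gamma$ be a conjugacy class of $\Gamma_d$. By the Lang--Weil estimates, a positive proportion of the points of $\cW(\mathbb{F}_{q^\nu})$ have Frobenius class $\gamma$ when $\nu$ is large. One of them, say $(t,\overline{w})$, satisfies $k(t)=\mathbb{F}_{q^\nu}$. Choose $\nu$ divisible by $|\Gamma_d|$, and let $v_\gamma$ be the place defined by $t$. Using different large values of $\nu$, we make the places $v_\gamma$ distinct and outside $\Sigma$.

By weak approximation, there is $w$ in every $W_v$ which reduces to the chosen $\overline{w}$ at every $v_\gamma$. The constant field extension in the splitting field of $\cA_w$ has degree dividing $|\Gamma_d|$. So the Frobenius elements at $v_\gamma$ belong to the monodromy group over $\overline{k}(T)$. This subgroup meets every conjugacy class of $\Gamma_d$, hence equals $\Gamma_d$.
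\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

We realize $Z^+$ and $Z^-$ as divisors $D^+$ and $D^-$ on a curve, and use the sections of a large twist of $\cO(D^+-D^-)$. At each $v\in\Sigma$, the curve can be degenerated so that $D^-$ cancels against a part of $D^+$.

\subsubsection*{Step 1: a full $G$-algebra over a rational variety}

Set $L^\pm=(Z^\pm)^G$ and $e^\pm=\dim_KL^\pm$, so that $e^+-e^-=e$. Let $Q$ be the affine space over $K$ of tuples
\[
(\alpha^+,\alpha^-,y^+,y^-,p^0,f^0),
\]
where $\alpha^\pm\in L^\pm$, $y^\pm\in Z^\pm$, $p^0$ is a monic polynomial of degree $b$ in $x$, and $f^0$ is monic of degree $n$ in $Y$, with coefficients of degree less than $b$ in $x$. We work with the generic tuple, over $\cK=K(Q)$.

Let $p^\pm$ be the characteristic polynomial of $\alpha^\pm$. Then $L^\pm\otimes\cK=\cK[x]/(p^\pm)$, and
\[
f^\pm=\prod_{g\in G}(Y-gy^\pm)
\]
is a separable polynomial over this algebra. With $p^*,f^*$ as in Lemma \ref{lem:good}, the polynomials $p^+,p^-,p^0,p^*$ are pairwise coprime. Set $\delta=e^++e^-+b+\deg p^*$. There is a unique monic $f\in\cK[x][Y]$ of degree $n$, with coefficients of degree less than $\delta$, such that
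\begin{equation}\label{eq:crt}
f\equiv f^\bullet\pmod{p^\bullet}\qquad(\bullet\in\{+,-,0,*\}).
\end{equation}
It is good. Let $\pi:C\to\PP^1_\cK$ be the associated curve.

The formulas $x\mapsto\alpha^\pm$ and $Y_g\mapsto gy^\pm$ define $G$-equivariant maps $\Spec(Z^\pm\otimes\cK)\to\widetilde{C}^\circ$. On quotients, they give sections of $\pi$ above $\{p^\pm=0\}$. Their images are divisors $D^\pm\subseteq C^\circ$, with preimages $\Spec(Z^\pm\otimes\cK)$ in $\widetilde{C}^\circ$. Set
\[
\cL=\cO_C(D^+-D^-)\otimes\pi^*\cO(mb),\qquad d=\deg\cL=e+mb(n-1)!.
\]

We bound $p_a(C)$. The roots of $f$ are sections of the pullback of $\cO(\delta)$, and their monomials of degree at most $\binom n2$ span the splitting field of $f$ over $\cK(x)$. Taking traces under $G$, we see that $\pi_*\cO_C\otimes\cO(\delta\binom n2)$ is generically generated by global sections. So $\pi_*\cO_C$ is a sum of $(n-1)!$ line bundles of degree at least $-\delta\binom n2$, and $p_a(C)\leq(n-1)!\,\delta\binom n2$. Thus $d\geq2p_a(C)+3$ as soon as
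\begin{equation}\label{eq:m}
m\geq n^2\delta+3,
\end{equation}
which we assume from now on.

Lemma \ref{lem:monodromy} gives a full $G$-algebra $\cA$ over the open set $P^\circ\subseteq H^0(C,\cL)\cong\Aff^M_\cK$. It extends to an open subset $W$ of the affine space $Q\times\Aff^M_K$ whose generic fibre over $Q$ is $P^\circ$. The extension, still denoted by $\cA$, is full.

\subsubsection*{Step 2: a degeneration at $v$}

Fix $v\in\Sigma$ and an identification $Z^+\otimes K_v=A_v\times(Z^-\otimes K_v)$. As $K_v$ is infinite, $B_v^S=K_v[x]/(p_v)$ for a monic separable $p_v$ of degree $b$ that is coprime to $p^*$. Moreover, $B_v$ is the algebra of numberings of the roots of a monic separable polynomial $f_v$ of degree $n$ over $B_v^S$. We write the coefficients of $f_v$ as polynomials of degree less than $b$ in $x$.

Introduce a variable $s$ and set
\[
\alpha^+=(\alpha,\alpha^-+s\beta),\qquad y^+=(y,y^-+s\eta),\qquad p^0=p_v+sp_1,\qquad f^0=f_v+sf_1.
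\]
Over $K_v(s)$, this is an invertible affine change of coordinates on $Q$. So the coordinates of $\alpha,\alpha^-,\beta,y,y^-,\eta,p_1,f_1$ generate a purely transcendental extension $\kappa$ of $K_v$, and $\kappa(s)=K_v(Q)(s)$. This field is separable over $\cK$, since $K_v/K$ is separable. Let $R=\kappa[s]_{(s)}$.

We claim that $f\in R[x][Y]$. Let $p_A$ and $p^\beta$ be the characteristic polynomials of $\alpha$ and $\alpha^-+s\beta$, so that $p^+=p_Ap^\beta$. The four polynomials $p_A$, $p^-p^\beta$, $p^0$, $p^*$ are pairwise coprime modulo $s$, hence pairwise comaximal in $R[x]$. The elements $\alpha$, $\alpha^-$, $\alpha^-+s\beta$ generate the corresponding \'etale $R$-algebras. So it is enough to solve the two congruences modulo $p^-$ and $p^\beta$ simultaneously in $R[x]$. For each coefficient of $f$, they read
\[
h(\alpha^-)=u,\qquad h(\alpha^-+s\beta)=u',
\]
where $u,u'\in L^-\otimes R$ agree modulo $s$. Choose $h_1\in R[x]$ with $h_1(\alpha^-)=u$. Then $u'-h_1(\alpha^-+s\beta)$ is divisible by $s$. On the other hand, $p^-(\alpha^-+s\beta)$ is $s$ times a unit, because $\beta$ is a unit and $p^-$ is separable. So there is a solution $h=h_1+p^-h_2$ with $h_2\in R[x]$. Thus \eqref{eq:crt} has a solution over $R$, and reducing it modulo the monic polynomial $p^+p^-p^0p^*$ proves the claim.

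Let $\pi:\cB\to\PP^1_R$ be the normalization of $\PP^1_R$ in $C\otimes\kappa(s)$. It is finite, $\cB$ is flat over $R$, and its generic fibre is $C\otimes\kappa(s)$ by separability. Let $\cB_0$ be its closed fibre. Let $\cB^\circ\subseteq\cB$ be the part above the open subset of $\Aff^1_R$ where the discriminant of $f$ does not vanish. This open subset contains the zero schemes of $p^+$, $p^-$ and $p^0$. The scheme $\cB^\circ$ is \'etale over $\Aff^1_R$, and the numberings of the roots of $f$ form a $G$-torsor $\widetilde{\cB}^\circ\to\cB^\circ$.

The formulas defining $D^\pm$ make sense over $R$. They give Cartier divisors $\cD^\pm$ on $\cB$ that are finite \'etale over $R$ and contained in $\cB^\circ$. We use them to extend $\cL$ to $\cB$. Since $(\alpha^-+s\beta,y^-+s\eta)$ and $(\alpha^-,y^-)$ agree modulo $s$, we have
\[
\cD^+|_{\cB_0}=\cD^-|_{\cB_0}+D_A,
\]
where $D_A$ lies above $\{p_A=0\}$ and has preimage $\Spec(A_v\otimes\kappa)$ in $\widetilde{\cB}^\circ$. Therefore
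\begin{equation}\label{eq:cancel}
\cL|_{\cB_0}\cong\cO(D_A)\otimes\pi^*\cO(mb).
\end{equation}

\subsubsection*{Step 3: a point with the required fibre}

Set $\kappa'=\kappa((\epsilon))$ and $R'=\kappa'[[s]]$. Let $\sigma_A$ be the canonical section of $\cO(D_A)$. By \eqref{eq:cancel},
\[
\sigma_0=\sigma_A\cdot\prod_{j=1}^m\bigl(p_v(x)-\epsilon^j\bigr)
\]
is a section of $\cL$ on $\cB_0\otimes\kappa'$. Its zero scheme is the disjoint union of $D_A$ and of the preimages of the schemes $\{p_v=\epsilon^j\}$. Each $\{p_v=\epsilon^j\}$ extends to an \'etale $\kappa[[\epsilon]]$-scheme with closed fibre $\{p_v=0\}$, where $f$ restricts to $f_v$. By Hensel's lemma, the zero scheme of $\sigma_0$ is thus \'etale and contained in $\cB^\circ$. Its preimage in $\widetilde{\cB}^\circ$ is the spectrum of $(A_v\times B_v^m)\otimes\kappa'$.

The scheme $\cB$ and the divisors $\cD^\pm$ do not depend on $m$, and $\pi^*\cO(1)$ is ample. So $H^1(\cB,\cL)=0$ for all large $m$, and then $H^0(\cB,\cL)\to H^0(\cB_0,\cL)$ is onto. By flat base change, $\sigma_0$ lifts to a section $\sigma$ of $\cL$ on $\cB\otimes R'$. If $Z^-=0$, such a lift exists for every $m$, because $\sigma_A$ lifts to the canonical section of $\cO(\cD^+)$.

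The zero scheme of $\sigma$ is proper over $R'$. Its closed fibre is finite \'etale and lies in the smooth relative curve $\cB^\circ$. Hence it lies in $\cB^\circ$, is a relative Cartier divisor there, and is finite \'etale over $R'$. As $R'$ is complete, its preimage in $\widetilde{\cB}^\circ$ is the spectrum of $(A_v\times B_v^m)\otimes R'$.

So $\sigma$ is a point of $P^\circ$, hence of $W$, with values in $\kappa((\epsilon))((s))$, and the fibre of $\cA$ there is the base change of $A_v\times B_v^m$. The field $\kappa((\epsilon))((s))$ embeds over $K_v$ in an iterated Laurent series field. By Lemma \ref{lem:local}, the set
\[
W_v=\{w\in W(K_v):\cA_w\cong A_v\times B_v^m\}
\]
is open and non-empty.

\subsubsection*{Step 4: conclusion}

For all large $m$, Step 3 applies to every $v\in\Sigma$. Lemma \ref{lem:hilbert} then gives $w\in W(K)$, lying in every $W_v$, such that $E=\cA_w$ is full. As $d\geq3$, it is of type $(G,d)$ by Lemma \ref{lem:type}. If $Z^-=0$, the only condition on $m$ is \eqref{eq:m}, with $\delta=e+b+\deg p^*$. This gives the last assertion. \qed

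\subsection{Proofs of the results of the introduction}

\begin{proof}[Proof of Theorem \ref{thm:completions}]
Let $b$ be the least common multiple of the degrees $b_v=[F_v^{H_v}:K_v]$. Apply Theorem \ref{thm:main} with
\[
Z^\pm=0,\qquad A_v=0,\qquad B_v=(\Ind_{H_v}^SF_v)^{b/b_v},\qquad m=m_0.
\]
The algebra $E\otimes K_v\cong B_v^m$ is a product of copies of $F_v$, which gives (1). As a $G$-algebra, it has $\Ind_{H_v}^GF_v$ as a factor, which gives (2). Finally, $d=c(n)b^2(n-1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibres}]
Clearly (3) implies (2). Condition (2) implies (1), since $\mathrm{PGL}_2(k)$ is doubly transitive on $\PP^1(k)$.

Assume (1). Let $\Lambda$ be the free abelian group on the indecomposable $G$-algebras over $k$, so that $C_k(G)$ is the quotient of $\Lambda$ by the elements $E_1-E_0$. Let $\Lambda'\subseteq\Lambda^r$ be the subgroup generated by the tuples $(Z_{t_1},\dots,Z_{t_r})$, where $Z$ runs over the $G$-algebras over $K$ unramified at $t_1,\dots,t_r$. Constant algebras show that $\Lambda'$ contains the diagonal.

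Let $E$ be unramified at $0$ and $1$, and fix $i$. Choose a non-constant $\phi\in K$ with $\phi(t_i)=1$ and $\phi(t_j)=0$ for $j\neq i$. The pullback of $E$ by $\phi$ has fibre $E_1$ at $t_i$ and fibre $E_0$ at the other $t_j$. So $\Lambda'$ contains the tuple with $E_1-E_0$ in position $i$ and $0$ elsewhere. By (1), it follows that $(A_1,\dots,A_r)\in\Lambda'$.

Collecting positive and negative terms, we get $G$-algebras $Z^\pm$ over $K$, unramified at all $t_i$, with $Z^+_{t_i}\cong A_i\times Z^-_{t_i}$. For $0\leq j<(n-1)!$, apply Theorem \ref{thm:main} at the places $t_1,\dots,t_r$ to the algebras $A_i\times\one^j$, $Z^+\times\one^j$ and $Z^-$. Take for each $B_v$ the split $S$-algebra of rank one. This gives (3) for $d=e+j+m(n-1)!$ and all large $m$, hence for all large $d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BB}]
The extension $F/k$ and the inclusion $H\leq\Gamma_e$ define a $G$-algebra $A$ of rank $e$ over $k$. In the previous proof, take $r=1$, $t_1=0$, $Z^+=A\otimes K$ and $Z^-=0$. The condition on $m$ is then $m\geq c(n)(e+j+1)$. It holds for all $d\geq ce$, with $c$ depending only on $n$. The Galois closure of the resulting extension of type $(G,d)$ has the required properties, because the fibre at $0$ is $A\times\one^{d-e}$.
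\end{proof}

\section{Proof of Theorem \ref{thm:group}}\label{sec:group}

For a finite separable extension $L/k$, viewing $L$-algebras as $k$-algebras induces a homomorphism $C_L(G)\to C_k(G)$. For $H\leq G$, induction and restriction give homomorphisms between $C_k(H)$ and $C_k(G)$, which preserve the subgroups of rank zero.

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item Let $A,A'$ be $G$-algebras over $k$, and $\cA$ a $G$-algebra over an open subset $W$ of an affine space over $k$. If $A\otimes k((z))$ and $A'\otimes k((z))$ are fibres of $\cA$ at points of $W(k((z)))$, then $[A]=[A']$.
\item If $A$ is a $G$-algebra over $k$ and $L'$ is an \'etale $A^G$-algebra of constant degree $\nu$, then $[A\otimes_{A^G}L']=\nu[A]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), identify $k((z))$ with the completions of $k(T)$ at $0$ and at $1$. By Lemma \ref{lem:local} and weak approximation, there is $w\in W(k(T))$ such that $\cA_w$ has fibres $A$ at $0$ and $A'$ at $1$.

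For (2), we may assume that $A^G$ is a field, and then that $A^G=k$. Let $W$ be the space of monic separable polynomials of degree $\nu$, and let $\cA$ be the tensor product of $A$ with the universal \'etale algebra over $W$. Every \'etale algebra over the infinite field $k((z))$ is generated by one element. So (1) applies to $A\otimes L'$ and $A^\nu$.
\end{proof}

\begin{proof}[Proofs of {\rm(1)} and {\rm(2)}]
For $H\leq G$ and a $G$-algebra $A$, we have $\Ind_H^GA\cong A\otimes_{A^G}A^H$. By Lemma \ref{lem:relations}(2), restriction to $H$ followed by induction is multiplication by $[G:H]$ on $C_k(G)$. The same lemma shows that $C_k^0(1)=0$. Taking $H=1$ gives (1).

Suppose that $H$ has a generic Galois extension over $k$ \cite{Sal82}. So there is an $H$-torsor over an open subset of an affine space, of which every $H$-torsor over an infinite field containing $k$ is a fibre. Let $A$ be an $H$-algebra such that $L=A^H$ is a field. Lemma \ref{lem:relations}(1) gives $[A]=[\one]$ in $C_L(H)$. By Lemma \ref{lem:relations}(2), $[A]=[L:k]\,[\one]$ in $C_k(H)$. Hence $C^0_k(H)=0$. If this holds for all Sylow subgroups $H$ of $G$, then $C_k^0(G)$ is killed by their indices, whose greatest common divisor is $1$.

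Suppose that $k$ is finite. An indecomposable $G$-algebra is then $\Ind_H^GF$, where $H=\mathrm{Gal}(F/L)$ is cyclic. The Grunwald--Wang theorem has no exceptional case over the global function field $L(T)$ \cite[Chapter IX, \S2]{NSW08}. So there is an $H$-torsor over $L(T)$ with fibres $F$ at $0$ and $\one$ at $1$. As before, $[\Ind_H^GF]=[L:k]\,[\one]$.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
Let $G=\mathbb{Z}/8\mathbb{Z}$. Through the sum map $\Gamma_d\to G$, a $G$-algebra $A$ over a field of characteristic zero defines a character $\chi_A$ with values in $G$. It thus defines the class $(\chi_A,16)$ of a cyclic algebra in the Brauer group. This class is additive in $A$.

Let $E$ be a $G$-algebra over $k(T)$, and let $\nu$ be the ramification index of $\chi_E$ at a place. The residue field contains the $\nu$-th roots of unity, so $16$ is a $\nu$-th power there: for $\nu=8$, we have $16=(\sqrt2)^8$. Hence $(\chi_E,16)$ is unramified at every place, and so it comes from $\Br(k)$. Thus $A\mapsto(\chi_A,16)$ factors through $C_k(G)$. It kills $\one$, while the unramified extension of $\mathbb{Q}_2$ of degree $8$ gives the class with invariant $4/8\neq0$.
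\end{proof}

\begin{proof}[Proof of {\rm(4)}]
Set $U=V^\circ/G$, and let $\theta:Z_0(U)\to C_k(G)$ be the map in the statement. We use Chow's moving lemma in the form due to Bloch and Levine \cite{Blo86}, \cite[Part I, Chapter II, \S3.5]{Lev98}. For the smooth projective variety $X$, it implies that $\CH_0(X)$ is the quotient of $Z_0(U)$ by the cycles $\Theta(0)-\Theta(1)$. Here $\Theta\subseteq X\times\Aff^1$ runs over the integral curves whose fibres at $0$ and $1$ are finite and contained in $U$.

Let $D$ be the smooth projective model of such a curve, and let $D^\circ$ be the preimage of $U$. We may assume that $D^\circ$ is non-empty. The pullback of $V^\circ$ to $D^\circ$ defines a map $\theta_D:Z_0(D^\circ)\to C_k(G)$. By Lemma \ref{lem:relations}(2), it is the composite of $\theta$ with push-forward. To see that $\theta$ factors through $\CH_0(X)$, it suffices to show that $\theta_D(\Delta^+)=\theta_D(\Delta^-)$ for linearly equivalent effective divisors $\Delta^\pm$ on $D$ supported in $D^\circ$.

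This holds by definition if they are reduced and disjoint, for they are then the fibres at $0$ and $1$ of a map $D\to\PP^1$. By Bertini's theorem, a very ample line bundle $\cM$ therefore has a well-defined value $\theta_D(\cM)$, computed from any reduced divisor of $\cM$ contained in $D^\circ$. If $\cM$ has large degree and $\xi\in D^\circ$ is a closed point, a divisor of $\cM$ avoiding $\xi$ shows that
\[
\theta_D(\cM(\xi))=\theta_D(\cM)+\theta_D(\xi).
\]
Hence $\theta_D(\Delta^\pm)=\theta_D(\cM(\Delta^\pm))-\theta_D(\cM)$, and the two values agree.

It remains to construct an inverse. Let $A$ be a $G$-algebra over $k$ and $L=A^G$. By Hilbert's Theorem 90, the equivariant maps $\Spec A\to V$ are the $L$-points of an affine space over $L$. Those with image in $V^\circ$ form a dense open subset. Each of them induces a map $\Spec L\to U$, and hence a zero-cycle by push-forward. Its class $\cl(A)\in\CH_0(X)$ is independent of the choice, because any two choices are joined by a line and $X$ is proper.

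Let $E$ be a $G$-algebra over $k(T)$ unramified at $0$ and $1$. The same construction applies over the semilocal ring of $E^G$ above these two points, as its residue fields are infinite. It gives a map to $U$, which extends to a map from the smooth projective model of $E^G$ to $X$. Hence $\cl(E_0)=\cl(E_1)$, and $\cl$ is defined on $C_k(G)$. By construction, $\cl\circ\theta$ is the identity. By Lemma \ref{lem:relations}(2), so is $\theta\circ\cl$.
\end{proof}

\begin{thebibliography}{CFHR99}

\bibitem[BH86]{BH86} E. Ballico and A. Hefez, \emph{On the Galois group associated to a generically \'etale morphism}, Comm. Algebra 14 (1986), 899--909.

\bibitem[Bec94]{Bec94} S. Beckmann, \emph{Is every extension of $\mathbb{Q}$ the specialization of a branched covering?}, J. Algebra 164 (1994), 430--451.

\bibitem[Bla99]{Bla99} E. Black, \emph{Deformations of dihedral $2$-group extensions of fields}, Trans. Amer. Math. Soc. 351 (1999), 3229--3241.

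\bibitem[Blo86]{Blo86} S. Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. 61 (1986), 267--304.

\bibitem[Bra23]{Bra23} D. Bragg, \emph{Automorphism groups of curves over arbitrary fields}, arXiv:2304.02778.

\bibitem[CFHR99]{CFHR99} F. Catanese, M. Franciosi, K. Hulek and M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.

\bibitem[CT00]{CT00} J.-L. Colliot-Th\'el\`ene, \emph{Rational connectedness and Galois covers of the projective line}, Ann. of Math. 151 (2000), 359--373.

\bibitem[D\`eb99]{Deb99} P. D\`ebes, \emph{Galois covers with prescribed fibers: the Beckmann--Black problem}, Ann. Scuola Norm. Sup. Pisa 28 (1999), 273--286.

\bibitem[D\`eb26]{Deb26} P. D\`ebes, \emph{Hurwitz spaces and inverse Galois theory}, arXiv:2601.06532.

\bibitem[DL21]{DL21} B. Deschamps and F. Legrand, \emph{\`A propos d'une version faible du probl\`eme inverse de Galois}, Acta Arith. 197 (2021), 55--76.

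\bibitem[Ent18]{Ent18} A. Entin, \emph{Monodromy of hyperplane sections of curves and decomposition statistics over finite fields}, arXiv:1805.05454.

\bibitem[FK78]{FK78} E. Fried and J. Koll\'ar, \emph{Automorphism groups of algebraic number fields}, Math. Z. 163 (1978), 121--123.

\bibitem[Fri80]{Fri80} M. Fried, \emph{A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. 80 (1980), 386--388.

\bibitem[Kra10]{Kra10} D. Krashen, \emph{Zero cycles on homogeneous varieties}, Adv. Math. 223 (2010), 2022--2048.

\bibitem[KN25]{KN25} D. Krashen and D. Neftin, \emph{On rational connectedness and parametrization of finite Galois extensions}, arXiv:2502.15674.

\bibitem[Leg21]{Leg21} F. Legrand, \emph{On a variant of the Beckmann--Black problem}, arXiv:2111.07155.

\bibitem[LP18]{LP18} F. Legrand and E. Paran, \emph{Automorphism groups over Hilbertian fields}, J. Algebra 503 (2018), 1--7.

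\bibitem[Lev98]{Lev98} M. Levine, \emph{Mixed motives}, Math. Surveys Monogr. 57, Amer. Math. Soc., 1998.

\bibitem[MB01a]{MB01a} L. Moret-Bailly, \emph{Construction de rev\^etements de courbes point\'ees}, J. Algebra 240 (2001), 505--534.

\bibitem[MB01b]{MB01b} L. Moret-Bailly, \emph{$R$-\'equivalence simultan\'ee de torseurs: un compl\'ement \`a l'article de P. Gille}, J. Number Theory 91 (2001), 293--296.

\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Pop96]{Pop96} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

\bibitem[Sal82]{Sal82} D. Saltman, \emph{Generic Galois extensions and problems in field theory}, Adv. Math. 43 (1982), 250--283.

\bibitem[SV96]{SV96} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996), 61--94.

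\end{thebibliography}

\end{document}
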